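\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corl}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{assum}{Assumptions}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Edge-Colorings of One-Ended Bipartite Borel Graphs}
\author{Claude}
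\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\H{o}nig proved that the edges of a $d$-regular bipartite graph can be properly colored with $d$ colors. Bowen, Poulin, and Zomback showed that a $d$-regular bipartite Borel graph with one-ended components has a Baire measurable perfect matching, and asked whether it has a Baire measurable proper $d$-edge-coloring. We answer this question in the negative, and we refute its analog for hyperfinite measure-preserving graphs with the same example. Namely, we construct a $3$-regular, bipartite, one-ended, hyperfinite, measure-preserving Borel graph of growth $O(r\log^2 r)$ that has neither a Baire measurable nor a measurable proper $3$-edge-coloring. The example belongs to a class of graphs for which we characterize Borel $3$-edge-colorability exactly. We also obtain a one-ended hyperfinite unimodular $3$-regular bipartite graph with no factor of i.i.d.\ proper $3$-edge-coloring.
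\end{abstract}

\maketitle

\section{Introduction}

\subsection{K\H{o}nig's theorem for Borel graphs}

All graphs in this paper are simple, undirected, and locally finite. A \emphd{$k$-edge-coloring} of a graph $G$ is a function from its edge set $E(G)$ to a set of $k$ colors. It is \emphd{proper} if distinct edges with a common endpoint receive distinct colors. When $G$ is $d$-regular, a proper $d$-edge-coloring is the same thing as an ordered partition of $E(G)$ into $d$ perfect matchings.

\begin{theo}[K\H{o}nig \cite{Konig}]\label{theo:Konig}
Every bipartite graph of maximum degree $d$ has a proper $d$-edge-coloring.
\end{theo}

Theorem~\ref{theo:Konig} passes from finite to infinite graphs by compactness, but that argument gives no control over the definability of the coloring. We are interested in how much control is possible. For background on questions of this type, see the survey \cite{KM}.

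A graph $G$ is \emphd{Borel} if its vertex set $V(G)$ is a Polish space and its adjacency relation is Borel. A set $U\subseteq V(G)$ is \emphd{$G$-invariant} if no edge leaves it. We call an edge-coloring or a matching of $G$ \emphd{Baire measurable} if its restriction to some $G$-invariant comeager Borel set is Borel. Given a Borel probability measure $\mu$ on $V(G)$, we define \emphd{$\mu$-measurable} colorings and matchings in the same way, with ``$\mu$-conull'' in place of ``comeager.'' The measure $\mu$ is \emphd{$G$-invariant} if it is preserved by every partial Borel injection that keeps each vertex in its own component. Finally, $G$ is \emphd{hyperfinite} if it is the union of an increasing sequence of Borel subgraphs with finite components.

Without further hypotheses, Theorem~\ref{theo:Konig} has no definable version. Laczkovich \cite{Lac} found a $2$-regular bipartite Borel graph with no measurable perfect matching, and Conley and Kechris \cite[\S6]{CK} extended his example to all even degrees. Marks \cite{Marks} showed that a Borel proper edge-coloring of a $d$-regular forest may need $2d-1$ colors, and Kun \cite{Kun} constructed measure-preserving $d$-regular forests, $d\geq 3$, with no measurable perfect matching. On the other hand, one extra color is often enough. Cs\'oka, Lippner, and Pikhurko \cite{CLP} proved this for invariant measures, and Bowen and Weilacher established the following:

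\begin{theo}[Bowen--Weilacher \cite{BW}]\label{theo:BW}
Let $G$ be a bipartite Borel graph of finite maximum degree $d$. Then $G$ has a Baire measurable proper $(d+1)$-edge-coloring. If $G$ is hyperfinite, then it also has a $\mu$-measurable one for every Borel probability measure $\mu$ on $V(G)$.
\end{theo}

\subsection{One-ended graphs}

A connected graph is \emphd{one-ended} if deleting any finite set of vertices leaves exactly one infinite component. An arbitrary graph is one-ended if all its components are. None of the counterexamples mentioned above is one-ended. The graphs of Laczkovich and of Conley and Kechris, for instance, have two ends, and the difficulty there is that one cannot choose between the ends measurably. For perfect matchings, one-endedness removes the difficulty:

\begin{theo}[{Bowen--Kun--Sabok \cite{BKS}; Bowen--Poulin--Zomback \cite[Theorem 1.2]{BPZ}}]\label{theo:matching}
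Let $G$ be a $d$-regular bipartite one-ended Borel graph.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G$ is hyperfinite and $\mu$ is a $G$-invariant probability measure, then $G$ has a $\mu$-measurable perfect matching.
\item $G$ has a Baire measurable perfect matching.
\end{enumerate}
\end{theo}

In the most studied one-ended examples, the full conclusion of Theorem~\ref{theo:Konig} holds as well. The standard Schreier graph of a free Borel action of $\Z^n$, $n\geq 2$, has a Borel proper $2n$-edge-coloring \cite{GR,Wei}; see also \cite{BHT}. Bowen, Poulin, and Zomback asked whether this is a general phenomenon:

\begin{ques}[{Bowen--Poulin--Zomback \cite[Question 3]{BPZ}}]\label{ques:BPZ}
Does every $d$-regular bipartite one-ended Borel graph have a Baire measurable proper $d$-edge-coloring?
\end{ques}

Our main result is a negative answer. The same graph shows that part (a) of Theorem~\ref{theo:matching} does not extend to edge-colorings either.

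\begin{theo}[Failure of K\H{o}nig's theorem for one-ended graphs]\label{theo:main}
There exist a Borel graph $G$ and a $G$-invariant probability measure $\mu$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{main:a} $G$ is $3$-regular, one-ended, and hyperfinite, and it has a bipartition into clopen sets;
\item\label{main:b} every ball of radius $r\geq 2$ in $G$ has $O(r\log^2 r)$ vertices;
\item\label{main:c} $G$ has neither a Baire measurable nor a $\mu$-measurable proper $3$-edge-coloring.
\end{enumerate}
\end{theo}

Thus the extra color in Theorem~\ref{theo:BW} can be necessary for one-ended graphs. By \ref{main:b}, the same goes for the theorem of Bernshteyn and Dhawan \cite{BD} that graphs of subexponential growth and maximum degree $d$ have Borel proper $(d+1)$-edge-colorings.

Theorem~\ref{theo:matching} is proved using \emph{connected toasts}, a strong form of witness to hyperfiniteness (see \cite[Definition 2.2]{BPZ}). Just before Question~\ref{ques:BPZ}, its authors raise the possibility that a connected toast suffices for a \emph{Borel} $d$-edge-coloring. It does not:

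\begin{corl}
There is a $3$-regular bipartite Borel graph that admits a connected toast but has no Borel proper $3$-edge-coloring.
\end{corl}

\begin{proof}
By \cite[Theorem 3.3]{BPZ}, every locally finite one-ended Borel graph admits a connected toast on an invariant comeager Borel set. Restrict the graph of Theorem~\ref{theo:main} to such a set.
\end{proof}

There is also a probabilistic version of Theorem~\ref{theo:main}. A \emphd{factor of i.i.d.}\ edge-coloring of a countable graph $H$ is the image of independent uniform $[0,1]$-valued vertex labels under a measurable map that commutes with the automorphisms of $H$. The \emphd{canopy tree} is the increasing union of the complete binary trees $T_1\subset T_2\subset\cdots$, where $T_n$ is the subtree below one child of the root of $T_{n+1}$.

\begin{theo}\label{theo:fiid}
Let $H$ be obtained from three copies of the canopy tree by identifying the three copies of each leaf. Then $H$ is $3$-regular, bipartite, and one-ended, and with a suitable random root it is unimodular and hyperfinite. However, no factor of i.i.d.\ $3$-edge-coloring of $H$ is almost surely proper.
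\end{theo}

\subsection{Triplings of forests}\label{subsec:triplings}

Both examples are instances of one construction. By a \emphd{binary forest} we mean a one-ended acyclic graph $F$ in which all degrees are $1$ or $3$. We call the vertices of $F$ \emphd{nodes}; a node is a \emphd{leaf} if it has degree $1$ and is \emphd{internal} otherwise. The \emphd{parent} $p(t)$ of a node $t$ is the next node on the unique infinite path starting at $t$. Leaves have no children, and every internal node has two.

\begin{defn}
A \emphd{tripling} of a binary forest $F$ is a graph $G$ together with a graph homomorphism $\pi\colon V(G)\to V(F)$ such that:
\begin{enumerate}[label=(T\arabic*)]
\item the fiber $\pi^{-1}(t)$ has one vertex if $t$ is a leaf and three vertices if $t$ is internal;
\item if $t$ is a leaf, the vertex over $t$ is adjacent to all three vertices over $p(t)$;
\item if $t$ is internal, the edges between $\pi^{-1}(t)$ and $\pi^{-1}(p(t))$ form a perfect matching.
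\end{enumerate}
The tripling is \emphd{Borel} if $F$, $G$, and $\pi$ are Borel.
\end{defn}

The three edges between $\pi^{-1}(t)$ and $\pi^{-1}(p(t))$ form the \emphd{bundle} $B(t)$. The bundles partition $E(G)$. Each edge $e\in B(t)$ shares an endpoint with exactly one edge of $B(p(t))$, which we denote by $\kappa(e)$. The map $\kappa$ restricts to a bijection $B(t)\to B(p(t))$ for every $t$.

\begin{defn}
A \emphd{rotation} of a tripling $G$ is a map $\sigma\colon E(G)\to E(G)$ that acts on every bundle as a $3$-cycle and commutes with $\kappa$.
\end{defn}

A connected tripling has exactly two rotations, since a $3$-cycle on one bundle spreads uniquely along the tree. It turns out that choosing between them is the only obstacle to a Borel $3$-edge-coloring.

\begin{theo}[Colorings versus rotations]\label{theo:criterion}
A Borel tripling of a binary forest has a Borel proper $3$-edge-coloring if and only if it has a Borel rotation.
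\end{theo}

In this way, the two rotations of a one-ended component take over the role played by the two ends in Laczkovich's example.

The finite analogs of triplings are well known. They are iterated star products of copies of $K_{3,3}$, which appear in the work of Funk, Jackson, Labbate, and Sheehan \cite{FJLS} as graphs in which every $2$-factor is a Hamiltonian cycle. Triplings have the corresponding property (Corollary~\ref{corl:line}). This explains why Theorem~\ref{theo:matching} cannot be applied to them twice: whichever perfect matching is removed, what remains of each component is a two-way infinite path. It is also shown in \cite{FJLS} that no finite $d$-regular bipartite graph with $d\geq 4$ has this Hamiltonian property, so larger degrees seem to require a different idea. Our results leave the following open:

\begin{ques}
Is the answer to Question~\ref{ques:BPZ} positive for some fixed $d\geq 4$?
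\end{ques}

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects a few standard facts. In Section~\ref{sec:triplings} we study the colorings of triplings and prove Theorem~\ref{theo:criterion}. In Section~\ref{sec:main} we build a Borel tripling with no measurable or Baire measurable rotation and deduce Theorem~\ref{theo:main}. Section~\ref{sec:fiid} contains the proof of Theorem~\ref{theo:fiid}.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Colors}
Our three colors are always the elements of $\Z_3\defeq\Z/3\Z$. We use the following fact twice:
\begin{equation}\label{eq:derangement}
\text{the only permutations of $\Z_3$ without fixed points are } z\mapsto z+1 \text{ and } z\mapsto z-1.
\end{equation}

\subsubsection*{Graphs}
For a node $t$ of a binary forest, let $D(t)$ consist of $t$ and all its descendants. By one-endedness and local finiteness, $D(t)$ is finite, and every finite subset of a component lies in some $D(t)$. In a Borel tripling, the maps $p$ and $\kappa$ are Borel by the Luzin--Novikov theorem \cite[Theorem 18.10]{Kechris}. We also need the following result.

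\begin{theo}[{Kechris--Solecki--Todorcevic \cite[Proposition 4.6]{KST}}]\label{theo:KST}
A Borel graph of finite maximum degree $d$ has a Borel proper vertex coloring with $d+1$ colors.
\end{theo}

\subsubsection*{Measure and category}
To verify that a measure is $G$-invariant, it is enough to cover $E(G)$ by the graphs of countably many measure-preserving partial Borel injections \cite[\S2]{KMi}.

For a countably infinite set $L$, we identify the Cantor space $2^L$ with the power set of $L$ and equip it with the fair coin-flipping measure. The next lemma is the folklore fact that an infinite parity function cannot be regular.

\begin{lemma}\label{lemma:parity}
Let $Y\subseteq 2^L$ be a Borel set and let $s\colon Y\to\{1,-1\}$ be a Borel function. Suppose that for all $x\in Y$ and $m\in L$, we have $x\triangle\{m\}\in Y$ and $s(x\triangle\{m\})=-s(x)$. Then $Y$ is both null and meager.
\end{lemma}

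\begin{proof}
Let $P$ be either $s^{-1}(1)$ or $s^{-1}(-1)$. If $P$ is not null, it has relative measure greater than $1/2$ in some cylinder set $C$. If $P$ is not meager, it is comeager in some cylinder set $C$. In either case, pick a coordinate $m\in L$ that is not fixed by $C$. Then $x\mapsto x\triangle\{m\}$ is a measure-preserving homeomorphism of $C$ that sends $P\cap C$ to a set disjoint from $P$, which is impossible.
\end{proof}

\section{Edge-colorings of triplings}\label{sec:triplings}

\subsection{From colorings to rotations}\label{subsec:rigid}

\begin{assum}[for \S\ref{subsec:rigid}]
Fix a binary forest $F$ and a tripling $(G,\pi)$ of $F$.
\end{assum}

\begin{lemma}\label{lemma:structure}
The graph $G$ is $3$-regular, bipartite, and one-ended. Its components are the preimages of the components of $F$. The component over a tree $T$ is isomorphic to three copies of $T$ with the three copies of each leaf identified.
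\end{lemma}

\begin{proof}
A vertex over a leaf has three neighbors by (T2). A vertex over an internal node $u$ has one neighbor over each of the three neighbors of $u$. Hence $G$ is $3$-regular, and it is bipartite because it has a homomorphism to a forest.

Let $T$ be a component of $F$. The internal nodes of $T$ induce a tree, so we can label each of their fibers by $\Z_3$ in such a way that the matchings in (T3) preserve the labels. The vertices with a given label, together with the vertices over the leaves, then induce a copy of $T$. This gives the stated description of $\pi^{-1}(V(T))$ and shows that this set is connected.

Now let $S\subseteq\pi^{-1}(V(T))$ be finite, and choose a node $t$ with $\pi(S)\subseteq D(t)$. The graph $T-D(t)$ is connected, and it contains a leaf of $T$, namely any leaf in $D(t')$, where $t'$ is the sibling of $t$. Its preimage is therefore a union of three connected graphs with a common vertex. This preimage avoids $S$ and is cofinite in $\pi^{-1}(V(T))$, so deleting $S$ leaves exactly one infinite component.
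\end{proof}

The following lemma is the heart of the paper.

\begin{lemma}\label{lemma:rigid}
Let $f\colon E(G)\to\Z_3$ be a proper edge-coloring. Then for every node $t$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{rigid:i} $f$ is a bijection from $B(t)$ to $\Z_3$; and
\item\label{rigid:ii} the function $e\mapsto f(e)-f(\kappa(e))$ is constant on $B(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t$ is a leaf, then the edges of $B(t)$ have a common endpoint, so \ref{rigid:i} holds.

Let $u$ be an internal node with children $t$ and $t'$, and suppose that \ref{rigid:i} holds for both children. Define bijections $\alpha$, $\beta\colon B(u)\to\Z_3$ by
\[
\alpha(\kappa(e))\defeq f(e)\ \text{ for } e\in B(t)
\qquad\text{and}\qquad
\beta(\kappa(e))\defeq f(e)\ \text{ for } e\in B(t').
\]
If $e\in B(u)$, then the three edges at the endpoint of $e$ over $u$ have colors $\alpha(e)$, $\beta(e)$, and $f(e)$, so these colors are distinct (see Figure~\ref{fig:node}). In particular, $\beta\circ\alpha^{-1}$ has no fixed points, and \eqref{eq:derangement} gives $\beta=\alpha+c$ for a constant $c\in\{1,-1\}$. The only color left for $e$ is $f(e)=\alpha(e)-c$. Thus \ref{rigid:i} holds for $u$. Moreover, $f-f\circ\kappa$ equals $c$ on $B(t)$ and $2c$ on $B(t')$, so \ref{rigid:ii} holds for $t$ and $t'$.

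Induction on $|D(u)|$ now proves \ref{rigid:i} for all nodes. Since every node has a parent, \ref{rigid:ii} follows as well.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}
\foreach \x/\a/\b/\c in {-1/0/1/2, 0/1/2/0, 1/2/0/1} {
  \draw (\x,0) -- (\x-2.5,-1.2) node[below] {$\a$};
  \draw (\x,0) -- (\x+2.5,-1.2) node[below] {$\b$};
  \draw (\x,0) -- (\x,0.9) node[above] {$\c$};
  \filldraw (\x,0) circle (2pt);
}
\node at (-4.3,-1.0) {$B(t)$};
\node at (4.3,-1.0) {$B(t')$};
\node at (1.8,0.6) {$B(u)$};
\end{tikzpicture}
\caption{The fiber over an internal node $u$. The colors on the three bundles are cyclic shifts of one another.}\label{fig:node}
\end{figure}

Given a proper edge-coloring $f\colon E(G)\to\Z_3$, let $\sigma_f(e)$ be the edge in the same bundle as $e$ whose color is $f(e)+1$.

\begin{corl}\label{corl:rotation}
For every proper edge-coloring $f\colon E(G)\to\Z_3$, the map $\sigma_f$ is a rotation.
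\end{corl}

\begin{proof}
By Lemma~\ref{lemma:rigid}\ref{rigid:i}, $\sigma_f$ is well defined and acts on each bundle as a $3$-cycle. By Lemma~\ref{lemma:rigid}\ref{rigid:ii},
\[
f(\kappa(\sigma_f(e)))-f(\kappa(e))\,=\,f(\sigma_f(e))-f(e)\,=\,1,
\]
which says that $\kappa(\sigma_f(e))=\sigma_f(\kappa(e))$.
\end{proof}

\begin{corl}\label{corl:line}
If $G$ is connected, then every $2$-regular spanning subgraph $R$ of $G$ is connected.
\end{corl}

\begin{proof}
Give the edges outside $R$ the color $0$. Since $G$ is bipartite, we can color $R$ alternately with $1$ and $2$ to get a proper coloring $f$. Let $C$ be a component of $R$, and let $f'$ be the proper coloring obtained by exchanging $1$ and $2$ on $C$. Apply Lemma~\ref{lemma:rigid}\ref{rigid:i} to $f$ and $f'$. It shows that each bundle has exactly two edges in $R$, and that $C$ contains both of them or neither. On that bundle, $\sigma_{f'}=\sigma_f^{-1}$ in the first case and $\sigma_{f'}=\sigma_f$ in the second. The first case occurs at least once, and a rotation is determined by its action on one bundle. Hence the first case always occurs, and $C=R$.
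\end{proof}

\subsection{From rotations to colorings}\label{subsec:converse}

If $f$ is Borel, then so is $\sigma_f$, so Corollary~\ref{corl:rotation} gives one direction of Theorem~\ref{theo:criterion}. In this subsection we prove the other.

\begin{assum}[for \S\ref{subsec:converse}]
Fix a Borel tripling $G$ of a binary forest $F$ and a Borel rotation $\sigma$ of $G$.
\end{assum}

Using Borel linear orders on $E(G)$ and $V(F)$, make Borel choices of an edge $e_t\in B(t)$ and a sign $\eta(t)\in\{1,-1\}$ for each node $t$, with siblings receiving opposite signs. Define $\delta(t)\in\Z_3$ by $\kappa(e_t)=\sigma^{\delta(t)}(e_{p(t)})$. Every function $a\colon V(F)\to\Z_3$ determines an edge-coloring $f_a$ by
\[
f_a(\sigma^i(e_t))\,\defeq\,a(t)+i\qquad (t\in V(F),\ i\in\Z_3).
\]
This coloring is injective on each bundle. Since $\sigma$ commutes with $\kappa$, we have
\[
f_a(e)-f_a(\kappa(e))\,=\,a(t)-a(p(t))-\delta(t)\qquad\text{for all } e\in B(t).
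\]
Therefore $f_a$ is proper provided that, in every pair of siblings, the right-hand side is $1$ for one sibling and $-1$ for the other.

Suppose that a function $\epsilon_u\colon\Z_3\to\{1,-1\}$ has been assigned to each internal node $u$. For every node $t$, define $g_t\colon\Z_3\to\Z_3$ by
\[
g_t(z)\,\defeq\,z+\delta(t)+\eta(t)\,\epsilon_{p(t)}(z).
\]
By the previous paragraph, $f_a$ is proper whenever
\begin{equation}\label{eq:recursion}
a(t)\,=\,g_t(a(p(t)))\qquad\text{for all } t\in V(F).
\end{equation}
This recursion has no starting point. We solve it, in the spirit of coupling from the past \cite{PW}, by making it forget its input infinitely often. Call a node $s$ \emphd{synchronizing} if $g_s\circ g_{p(s)}$ is constant.

\begin{claim}\label{claim:sync}
There is a Borel assignment $u\mapsto\epsilon_u$ such that every node has infinitely many synchronizing ancestors.
\end{claim}

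\begin{proof}
Let $c\colon V(F)\to\{0,1,2,3\}$ be a Borel proper vertex coloring, given by Theorem~\ref{theo:KST}. For a node $t$, let $(\gamma,\theta)$ be the lexicographically least pair that occurs infinitely often in the sequence
\[
\big(c(p^{n+2}(t)),\ \eta(p^n(t))\big),\qquad n\in\N.
\]
This pair is a Borel function of $t$ and is constant on components. We may treat the eight resulting invariant sets separately, so assume that $(\gamma,\theta)$ is the same for all nodes. Call a node $u$ \emphd{marked} if $c(u)=\gamma$.

For each marked internal node $u$, let $\epsilon_u$ be one fixed nonconstant function. If $t$ is a child of $u$, then $z\mapsto z+\eta(t)\epsilon_u(z)$ has no fixed points and is not a translation, so by \eqref{eq:derangement} it is not a permutation. Hence $g_t$ takes at most two values, and there is a least $y_t\in\{0,1,2\}$ such that the image of $g_t$ lies in $\{y_t,y_t+1\}$. The node $t$ is not marked, because $c$ is proper. If $t$ is internal, we are therefore free to set
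\[
\epsilon_t(y_t)\defeq-\theta\qquad\text{and}\qquad\epsilon_t(z)\defeq\theta\ \text{ for } z\neq y_t.
\]
For every remaining internal node $u$, let $\epsilon_u$ be identically $1$.

Suppose that $\eta(s)=\theta$ and $p^2(s)$ is marked, and write $t\defeq p(s)$. Then
\[
g_s(y_t)\,=\,y_t+\delta(s)-1\,=\,y_t+\delta(s)+2\,=\,g_s(y_t+1),
\]
so $s$ is synchronizing. By the choice of $(\gamma,\theta)$, every node has infinitely many such ancestors $s$.
\end{proof}

Fix the assignment from Claim~\ref{claim:sync}. For each node $t$, the composition $g_t\circ g_{p(t)}\circ\cdots\circ g_{p^n(t)}$ is constant for all large $n$, and its value then no longer depends on $n$. Let $a(t)$ be this value. The function $a$ is Borel and satisfies \eqref{eq:recursion}, so $f_a$ is a Borel proper $3$-edge-coloring of $G$. This proves Theorem~\ref{theo:criterion}.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

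\subsection{A twisted tripling}\label{subsec:construction}

Let $L$ be an infinite set of positive integers. For $n\in\N=\{0,1,\ldots\}$, let $X_n$ be the Cantor space of all subsets of $\{m\in L: m>n\}$. Let $\Lambda_n$ be a set of symbols, disjoint from $\Z_3$, with
\[
|\Lambda_n|\,=\,\begin{cases}2&\text{if } n=0;\\ 0&\text{if } n\in L;\\ 1&\text{otherwise}.\end{cases}
\]
The graph $G_L$ has vertex set
\[
V(G_L)\,\defeq\,\{(n,x,i)\,:\,n\in\N,\ x\in X_n,\ i\in\Z_3\cup\Lambda_n\},
\]
topologized as a countable disjoint union of Cantor spaces. We call $n$ the \emphd{level} of $(n,x,i)$. For all $n\in\N$, $x\in X_n$, and $i\in\Z_3$, we include the following edges:
\begin{enumerate}[label=(E\arabic*)]
\item an edge from $(n,x,i)$ to $(n,x,\lambda)$ for each $\lambda\in\Lambda_n$;
\item an edge, denoted by $e(n,x,i)$, from $(n,x,i)$ to
\[
\begin{cases}(n+1,\ x,\ i)&\text{if } n+1\notin x;\\ (n+1,\ x\setminus\{n+1\},\ -i)&\text{if } n+1\in x.\end{cases}
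\]
\end{enumerate}
The minus sign in (E2) is the twist: the map $i\mapsto -i$ reverses the cyclic order of $\Z_3$.

\begin{lemma}\label{lemma:basic}
The graph $G_L$ is a Borel tripling of a binary forest and satisfies Theorem~\ref{theo:main}\ref{main:a}.
\end{lemma}

\begin{proof}
Define a graph $F_L$ with \emphd{spine nodes} $(n,x)$, where $x\in X_n$, and leaves $(n,x,\lambda)$, where $x\in X_n$ and $\lambda\in\Lambda_n$. Join each node to its image under the map $p$ given by
\[
p(n,x,\lambda)\defeq(n,x)\qquad\text{and}\qquad p(n,x)\defeq(n+1,\ x\setminus\{n+1\}).
\]
Each spine node $(n,x)$ has exactly two children. They are two leaves if $n=0$; the nodes $(n-1,x)$ and $(n-1,x\cup\{n\})$ if $n\in L$; and $(n-1,x)$ and one leaf otherwise. The map $p$ has no periodic points and every node has finitely many descendants, so $F_L$ is a binary forest with parent map $p$. The map that sends $(n,x,i)$ to $(n,x)$ for $i\in\Z_3$ and fixes the leaves makes $G_L$ a Borel tripling of $F_L$. By Lemma~\ref{lemma:structure}, $G_L$ is $3$-regular and one-ended.

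To get a clopen bipartition, label $(n,x,i)$ by the parity of $n$ if $i\in\Z_3$ and by the opposite parity if $i\in\Lambda_n$. Finally, for each $m$, the edges with both endpoints of level at most $m$ form a Borel graph with finite components. These graphs increase to $G_L$, so $G_L$ is hyperfinite.
\end{proof}

\begin{lemma}\label{lemma:no_coloring}
Let $U\subseteq V(G_L)$ be a $G_L$-invariant Borel set such that the subgraph induced by $U$ has a Borel proper $3$-edge-coloring. Then the set $Y\defeq\{x\in X_0:(0,x,0)\in U\}$ is null and meager in $X_0=2^L$.
\end{lemma}

\begin{proof}
Let $f$ be such a coloring, with values in $\Z_3$. Consider a spine node $(n,x)$ whose fiber lies in $U$. By Lemma~\ref{lemma:rigid}\ref{rigid:i}, the map $i\mapsto f(e(n,x,i))$ is a permutation of $\Z_3$. All six permutations of $\Z_3$ are affine, so there is a unique $s(n,x)\in\{1,-1\}$ such that
\[
f(e(n,x,i))\,=\,f(e(n,x,0))+s(n,x)\cdot i\qquad\text{for all } i\in\Z_3.
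\]
The function $s$ is Borel. By (E2), $\kappa(e(n,x,i))=e(n+1,x\setminus\{n+1\},\pm i)$, with the minus sign exactly when $n+1\in x$. Lemma~\ref{lemma:rigid}\ref{rigid:ii} therefore gives $s(n,x)=\pm s(n+1,x\setminus\{n+1\})$, with the same sign. Iterating, we obtain
\begin{equation}\label{eq:parity}
s(0,x)\,=\,(-1)^{|x\cap[1,n]|}\;s(n,\ x\setminus[1,n])\qquad\text{for all } x\in Y\text{ and } n\in\N.
\end{equation}
Let $x\in Y$ and $m\in L$, and put $x'\defeq x\triangle\{m\}$. The nodes $(0,x)$ and $(0,x')$ have the common ancestor $(m,x\setminus[1,m])$, so $x'\in Y$ by Lemma~\ref{lemma:structure}. Taking $n=m$ in \eqref{eq:parity} yields $s(0,x')=-s(0,x)$. The conclusion now follows from Lemma~\ref{lemma:parity}.
\end{proof}

The twist is essential here. Replacing $-i$ by $i$ in (E2) does not change the components up to isomorphism, by Lemma~\ref{lemma:structure}. But then $i\mapsto i+1$ induces a Borel rotation, and Theorem~\ref{theo:criterion} provides a Borel proper $3$-edge-coloring.

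\subsection{The invariant measure}

Write $j(n)\defeq|L\cap[1,n]|$ and
\[
C_L\,\defeq\,\sum_{n=0}^\infty 2^{-j(n)}.
\]

\begin{lemma}\label{lemma:measure}
If $C_L<\infty$, then there is a $G_L$-invariant probability measure $\mu_L$ whose restriction to $\{0\}\times X_0\times\{0\}$ is a positive multiple of the coin-flipping measure.
\end{lemma}

\begin{proof}
Let $\nu_n$ be the coin-flipping measure on $X_n$. Put a copy of $2^{-j(n)}\nu_n$ on each of the sets $\{n\}\times X_n\times\{i\}$, $i\in\Z_3\cup\Lambda_n$. The total mass is at most $5C_L$, and we let $\mu_L$ be the normalization of this measure.

The edges in (E1) are given by identity maps between copies of the same measure space. So are the edges in (E2) when $n+1\notin L$, since then $X_n=X_{n+1}$ and $j(n)=j(n+1)$. When $n+1\in L$, split $X_n$ into two halves according to whether $n+1\in x$. The map $x\mapsto x\setminus\{n+1\}$ sends each half bijectively onto $X_{n+1}$. It carries the restriction of $2^{-j(n)}\nu_n$ to that half to
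\[
\tfrac12\cdot2^{-j(n)}\nu_{n+1}\,=\,2^{-j(n+1)}\nu_{n+1}.
\]
Thus $E(G_L)$ is covered by the graphs of countably many measure-preserving partial Borel injections.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{theo:main}}

Let $L\defeq\{n_1,n_2,\ldots\}$, where
\[
n_0\defeq0\qquad\text{and}\qquad n_k\defeq n_{k-1}+\lceil2^k/k^2\rceil\ \text{ for } k\geq1.
\]
We have $j(n)=k$ exactly when $n_k\leq n<n_{k+1}$, so
\[
C_L\,=\,\sum_{k=0}^\infty 2^{-k}(n_{k+1}-n_k)\,\leq\,\sum_{k=0}^\infty\left(\frac{2}{(k+1)^2}+2^{-k}\right)\,<\,\infty.
\]
Set $G\defeq G_L$ and $\mu\defeq\mu_L$. Part \ref{main:a} of Theorem~\ref{theo:main} is Lemma~\ref{lemma:basic}.

For part \ref{main:c}, let $U$ be a $G$-invariant Borel set that is comeager or $\mu$-conull. The set $\{0\}\times X_0\times\{0\}$ is open in $V(G)$, and on it $\mu$ is a positive multiple of the coin-flipping measure. Hence $\{x\in X_0:(0,x,0)\in U\}$ is comeager or conull in $X_0$. By Lemma~\ref{lemma:no_coloring}, the subgraph induced by $U$ has no Borel proper $3$-edge-coloring.

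It remains to prove part \ref{main:b}. Associate each vertex $(n,x,i)$, $i\in\Z_3\cup\Lambda_n$, with the spine node $(n,x)$. At most five vertices are associated with any one node, and adjacent vertices are associated with equal or adjacent nodes. Consider a ball $W$ of radius $r\geq2$ whose center is associated with $t$, and write $p^r(t)=(n,x)$. Every vertex of $W$ is associated with a spine node in $D(n,x)$ of level at least $m_0\defeq\max\{0,n-2r\}$. The set $D(n,x)$ contains $2^{j(n)-j(m)}$ spine nodes of level $m\leq n$. Therefore, with $k\defeq j(n)$,
\begin{equation}\label{eq:ball}
|W|\,\leq\,5\sum_{m=m_0}^{n}2^{k-j(m)}.
\end{equation}
If $j(m_0)\geq k-1$, then \eqref{eq:ball} gives $|W|\leq10(2r+1)$. Otherwise $m_0<n_{k-1}<n_k\leq n$, and so
\[
2^k/k^2\,\leq\,n_k-n_{k-1}\,\leq\,2r.
\]
This forces $k=O(\log r)$, and hence $2^k\leq2rk^2=O(r\log^2r)$. Now \eqref{eq:ball} gives $|W|\leq5C_L\cdot2^k=O(r\log^2r)$, which completes the proof of Theorem~\ref{theo:main}.

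\section{Factors of i.i.d.}\label{sec:fiid}

In this section we prove Theorem~\ref{theo:fiid}. Let $T$ be the canopy tree. The graph $H$ is a tripling of $T$, so by Lemma~\ref{lemma:structure} it is $3$-regular, bipartite, and one-ended. For $L=\{1,2,3,\ldots\}$, every component of $F_L$ is a copy of $T$, and so every component of the hyperfinite graph $G_L$ is a copy of $H$. Here $C_L=2$, and Lemma~\ref{lemma:measure} applies. The component of a $\mu_L$-random vertex, rooted at that vertex, is then a hyperfinite unimodular random graph isomorphic to $H$ (see \cite[Example 9.9]{AL}).

Label the three copies of $T$ in $H$ by $\Z_3$. The two rotations of $H$ are the map $\sigma$ that takes each edge of copy $i$ to the corresponding edge of copy $i+1$, and its inverse. Each automorphism of $T$ lifts to an automorphism of $H$ that preserves the labels and thus commutes with $\sigma$. The automorphism $\iota$ that exchanges the copies $1$ and $-1$ conjugates $\sigma$ to $\sigma^{-1}$.

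Suppose that $\Phi\colon[0,1]^{V(H)}\to\Z_3^{E(H)}$ is measurable, commutes with the automorphisms of $H$, and almost surely returns a proper coloring. Let $A$ be the event that $\Phi(\omega)$ is proper and $\sigma_{\Phi(\omega)}=\sigma$. The lifts of the automorphisms of $T$ preserve $A$. By Corollary~\ref{corl:rotation}, $\iota$ exchanges $A$ with its complement up to a null set, so $\Prb[A]=1/2$.

Choose an event $A'$ with $\Prb[A\triangle A']<1/20$ that depends only on the labels in a finite set $S\subseteq V(H)$. Take a node $t$ with $\pi(S)\subseteq D(t)$, and let $t'$ be its sibling. Some automorphism of $T$ exchanges $D(t)$ and $D(t')$; let $\varphi$ be its lift. Then $\varphi(S)\cap S=\varnothing$, so the events $A'$ and $\varphi A'$ are independent. It follows that
\[
\frac12\,=\,\Prb[A\cap\varphi A]\,\leq\,\Prb[A']^2+\frac{2}{20}\,\leq\,\left(\frac{11}{20}\right)^2+\frac1{10}\,<\,\frac12.
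\]
This contradiction proves Theorem~\ref{theo:fiid}.

\begin{thebibliography}{FJLS03}

\bibitem[AL07]{AL} D. Aldous and R. Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. \textbf{12} (2007), 1454--1508.

\bibitem[BHT]{BHT} F. Bencs, A. Hru\v{s}kov\'a, and L.\,M. T\'oth, \emph{Factor-of-iid Schreier decorations of lattices in Euclidean spaces}, arXiv preprint (2021).

\bibitem[BD]{BD} A. Bernshteyn and A. Dhawan, \emph{Borel Vizing's theorem for graphs of subexponential growth}, arXiv preprint (2023).

\bibitem[BKS]{BKS} M. Bowen, G. Kun, and M. Sabok, \emph{Perfect matchings in hyperfinite graphings}, arXiv preprint (2021).

\bibitem[BPZ]{BPZ} M. Bowen, A. Poulin, and J. Zomback, \emph{One-ended spanning trees and definable combinatorics}, arXiv:2210.14300. (Numbering refers to the arXiv version.)

\bibitem[BW23]{BW} M. Bowen and F. Weilacher, \emph{Definable K\H{o}nig theorems}, Proc. Amer. Math. Soc. \textbf{151} (2023).

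\bibitem[CK13]{CK} C.\,T. Conley and A.\,S. Kechris, \emph{Measurable chromatic and independence numbers for ergodic graphs and group actions}, Groups Geom. Dyn. \textbf{7} (2013), 127--180.

\bibitem[CLP16]{CLP} E. Cs\'oka, G. Lippner, and O. Pikhurko, \emph{K\H{o}nig's line coloring and Vizing's theorems for graphings}, Forum Math. Sigma \textbf{4} (2016), e27.

\bibitem[FJLS03]{FJLS} M. Funk, B. Jackson, D. Labbate, and J. Sheehan, \emph{2-Factor hamiltonian graphs}, J. Combin. Theory Ser. B \textbf{87} (2003), 138--144.

\bibitem[GR23]{GR} J. Greb\'ik and V. Rozho\v{n}, \emph{Local problems on grids from the perspective of distributed algorithms, finitary factors, and descriptive combinatorics}, Adv. Math. \textbf{431} (2023).

\bibitem[Kec95]{Kechris} A.\,S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[KM20]{KM} A.\,S. Kechris and A.\,S. Marks, \emph{Descriptive graph combinatorics}, preprint (2020).

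\bibitem[KM04]{KMi} A.\,S. Kechris and B.\,D. Miller, \emph{Topics in Orbit Equivalence}, Lecture Notes in Math. 1852, Springer, 2004.

\bibitem[KST99]{KST} A.\,S. Kechris, S. Solecki, and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[K\H{o}n16]{Konig} D. K\H{o}nig, \emph{\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre}, Math. Ann. \textbf{77} (1916), 453--465.

\bibitem[Kun]{Kun} G. Kun, \emph{The measurable Hall theorem fails for treeings}, arXiv preprint (2021).

\bibitem[Lac88]{Lac} M. Laczkovich, \emph{Closed sets without measurable matching}, Proc. Amer. Math. Soc. \textbf{103} (1988), 894--896.

\bibitem[Mar16]{Marks} A.\,S. Marks, \emph{A determinacy approach to Borel combinatorics}, J. Amer. Math. Soc. \textbf{29} (2016), 579--600.

\bibitem[PW96]{PW} J.\,G. Propp and D.\,B. Wilson, \emph{Exact sampling with coupled Markov chains and applications to statistical mechanics}, Random Structures Algorithms \textbf{9} (1996), 223--252.

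\bibitem[Wei]{Wei} F. Weilacher, \emph{Borel edge colorings for finite dimensional groups}, arXiv preprint (2021).

\end{thebibliography}

\end{document}
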